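\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Critical Points and Whitehead Torsion]{The Minimal Number of Critical Points is not a Homotopy Invariant.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every even dimension $n\geq 8$ we construct two homotopy equivalent, closed, stably parallelizable manifolds on which the least number of critical points of a smooth function is, respectively, four and five. They are distinguished by a Whitehead torsion, which is shown to vanish in the presence of a function with four critical points, however degenerate.
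\end{abstract}

\maketitle

\section{Introduction.}

Let $M$ be a closed, connected, smooth manifold of dimension $n$ and let $\Crit(M)$ be the least number of critical points of a smooth function $f:M\longrightarrow\mathbf{R}$. The critical points are allowed to be arbitrarily degenerate.

\

The problem of reading this number off the homotopy type of $M$ begins with the inequality $\cat(M)+1\leq\Crit(M)$ of Lusternik and Schnirelmann \cite{LS}. Takens \cite{Takens} proved that $\Crit(M)\leq n+1$. Singhof \cite{Singhof} showed that, in high dimensions, the lower bound is attained when the category is large compared with the dimension. Cornea \cite{Cornea1} attained it up to one unit on $M\times D^{k}$, for $M$ $2$-connected and $k$ large. In \cite{Cornea2}, which is our starting point, he related Hopf invariants to connecting manifolds and used them to obstruct the fusion of consecutive critical points. He names the construction of functions with the fewest critical points as a motivation of that work.

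Behind these results lies the question whether $\Crit(M)$ is determined by the homotopy type of $M$ at all. It is recorded as open by Kundu and Rudyak \cite{KR}, who obtain a positive answer for orientable manifolds of dimension at most three. Our main result, Theorem \ref{main}, gives a negative answer.

\

\emph{For every even $n\geq8$ there are homotopy equivalent, closed, stably parallelizable $n$-manifolds $M$ and $N$ with $\Crit(M)=4$ and $\Crit(N)=5$.}

\

Thus no lower bound that depends only on the homotopy type, whether it comes from category, cone-length or Hopf invariants, is sharp for $N$. These two manifolds have fundamental group $\Z/6\times\Z^{2}$. There are also non-orientable pairs with fundamental group $\Z/8$.

The obstruction is a Whitehead torsion. Pushkar and Rudyak \cite{PR} showed that torsion forces two critical points on a non-trivial $h$-cobordism. A closed manifold has no boundary against which to measure torsion. However, if its chain complex has a gap in the middle dimensions, Poincar\'e duality compares the two halves of the complex and produces an invariant $\theta$. Invariants of this kind go back to Hausmann \cite{Hausmann}; see also \cite{NNP2}. We vary $\theta$ inside a homotopy type by Wall's realization procedure, which Nagy, Nicholson and Powell \cite{NNP} used in a similar way to study simple homotopy types.

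The new point is that \emph{a function with four critical points forces $\theta$ to vanish}. The middle level $V$ of such a function cuts the manifold into two pieces. On each piece the relevant covering lifts to a free abelian one, so neither piece carries any torsion. Torsion could still be created by the gluing along $V$. We exclude this by proving that, in the middle degrees, the cohomology of $V$ splits as that of the two compact sets in which $V$ meets the flow lines of the two intermediate critical points. It is not known whether an isolated critical point always has a cylindrical neighborhood that is a ball \cite{ST}, and we make no regularity assumption on these two sets.

\

Section two fixes notation and defines $\theta$. Section three proves the vanishing theorem. The examples are constructed in section four.

\section{Recalls and notations.}

\subsection{Isolated critical points.}
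Let $f$ be a smooth function with finitely many critical points on a closed, connected manifold, and put $f^{a}=f^{-1}(-\infty,a]$. We use three classical facts.

\

(A) Suppose that $a<b$ are regular values and that $P$ is the only critical point in $f^{-1}[a,b]$, with $f(P)=c$. Then $f^{c}$ is a deformation retract of $f^{b}$, and $f^{a}$ is a deformation retract of $f^{c}-P$ \cite[Chapter I]{Chang}. By excision, the chain complex of $(f^{b},f^{a})$ with any local coefficients is equivalent to that of a pair contained in a small ball around $P$. Over this ball the coefficients are constant.

\

(B) A regular sublevel set $Y$ containing at most two critical points is the union of two open sets $U$, $U'$ that are null-homotopic in $Y$ \cite{LS}, \cite{CLOT}. Every class in $H^{1}(Y)$ then comes from $H^{0}(U\cap U')$. Hence $H^{1}(Y;G)\longrightarrow H^{1}(Y;\pi)$ is onto for every epimorphism of abelian groups $G\longrightarrow\pi$.

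\

(C) Suppose that a Morse function on a closed manifold of dimension at least three has one local minimum, one local maximum, connected level sets and $k$ critical values. Then the critical points on each level can be fused, giving a function with at most $k$ critical points \cite[Proposition 2.9]{Takens}; see also \cite[Chapter 7]{CLOT}.

\subsection{Bases and torsion.}\label{bases}
From now on, complexes are bounded cochain complexes of finitely generated modules over the integral group ring of a finitely generated abelian group. We write $\delta^{j}:X^{j}\longrightarrow X^{j+1}$ for the differential and $Z^{j}$, $B^{j}$ for cocycles and coboundaries.

A \emph{basis} of $X$ is a quasi-isomorphism to $X$ from a complex of based free modules. Two bases are identified if they differ by a simple homotopy equivalence. When bases exist, the Whitehead group acts on them freely and transitively. In a short exact sequence, bases of two terms determine a unique basis of the third for which the sequence is \emph{simple}, that is, has zero torsion. This rule is associative for filtered complexes \cite{Milnor}. Over the group ring of a free abelian group every complex has exactly one basis, because the ring is regular and $\widetilde K_{0}=\Wh=0$ \cite{BHS}.

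Fix $n=2r\geq6$, a group $\pi=\Z/m\times\Z^{d}$ with $m\geq2$, and a homomorphism $w:\pi\longrightarrow\{\pm1\}$. Let $G=\Z\times\Z^{d}\longrightarrow\pi$ be the projection and let $x$ generate the first factor of $G$. Put
$$S=\Z[G],\qquad\Lambda=\Z[\pi]=S/(x^{m}-1).$$
Both rings carry the involution $g^{\ast}=w(g)g^{-1}$. For a free complex $X$, let $X^{\dagger}$ be the complex whose term of degree $j$ is the conjugate dual of $X^{n-j}$.

A \emph{lift} of a $\Lambda$-complex $X$ is an $S$-complex $\widetilde X$, with $\widetilde X\otimes_{S}\Lambda=X$, on whose terms $x^{m}-1$ acts injectively. Reduction to $\Lambda$ preserves quasi-isomorphisms and short exact sequences of lifts. Therefore \emph{a lift gives $X$ a basis, and the reduction of a quasi-isomorphism or of a short exact sequence of lifts is simple.}

If $A$ is a finite abelian group, the module $A\otimes\Lambda$ has the lift $A\otimes S$, hence a basis. Let $\mathcal{T}\subset\Wh(\pi)$ be the subgroup generated by the torsions of all $\Lambda$-isomorphisms $A\otimes\Lambda\longrightarrow A'\otimes\Lambda$ between such modules. Such an isomorphism forces $A\approx A'$, so automorphisms suffice. With $\ast$ denoting conjugate transposition, put
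$$\overline{\Wh}(\pi,w)=\Wh(\pi)/\big(\mathcal{T}+\{\sigma-\sigma^{\ast}:\sigma\in\Wh(\pi)\}\big).$$

\subsection{Manifolds with a gap.}
We need three truncations of a complex $X$:
\begin{align*}
tX&=(\cdots\longrightarrow X^{r-1}\longrightarrow B^{r}\longrightarrow0),\\
qX=X/tX&=(0\longrightarrow X^{r}/B^{r}\longrightarrow X^{r+1}\longrightarrow\cdots),\\
pX&=(0\longrightarrow X^{r}/Z^{r}\longrightarrow X^{r+1}\longrightarrow\cdots).
\end{align*}
They are functorial and preserve quasi-isomorphisms, and $q$ commutes with change of rings. If $0\to X'\to X\to X''\to0$ is exact and $H^{r}(X')\to H^{r}(X)$ is zero, then $(X')^{r}\cap B^{r}(X)=Z^{r}(X')$. This gives an exact sequence
\begin{equation}\label{trunc}
0\longrightarrow pX'\longrightarrow qX\longrightarrow qX''\longrightarrow0.
\end{equation}

A free $\Lambda$-complex $X$ \emph{has a gap} if it is homotopy equivalent to a free complex that vanishes in degrees $r-1$, $r$, $r+1$. The lower and upper parts of the latter complex are then equivalent to $tX$ and $qX$.

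Suppose that $X$ has a gap and a basis. A \emph{polarization} of $X$ is a basis $s$ of $qX$. It determines a basis $F\longrightarrow tX$. The dual map $X^{\dagger}\longrightarrow F^{\dagger}$ identifies $q(X^{\dagger})$ with $F^{\dagger}$ up to quasi-isomorphism, and so defines a polarization $s^{\dagger}$ of $X^{\dagger}$. Changing $s$ by $\sigma$ changes the basis of $tX$ by $-\sigma$. As $n$ is even, it changes $s^{\dagger}$ by $\sigma^{\ast}$.

Now let $N$ be a closed, connected, smooth $n$-manifold with a principal $\pi$-covering, such that $w$ induces the orientation character of $N$. Let $C(N)$ be the based simplicial cochain complex of $N$ with coefficients in $\Lambda$, and suppose that it has a gap. Let $D:C(N)\longrightarrow C(N)^{\dagger}$ be the cap product with the fundamental cycle. We define
$$\theta(N)\in\overline{\Wh}(\pi,w)$$
to be the class of the torsion of $qD$ with respect to $s$ and $s^{\dagger}$. Changing $s$ by $\sigma$ alters this torsion by $\pm(\sigma-\sigma^{\ast})$, so $\theta(N)$ is well defined.

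If $h:N\longrightarrow M$ is a homotopy equivalence compatible with the coverings, then
\begin{equation}\label{change}
\theta(N)-\theta(M)=\pm\tau(h)\quad\text{in }\overline{\Wh}(\pi,w).
\end{equation}
Indeed, let $\phi:C(M)\longrightarrow C(N)$ be the induced map, so that $D_{M}\simeq\pm\phi^{\dagger}D_{N}\phi$. Choose the polarizations so that $q\phi$ is simple. Then $t\phi$ has torsion $\tau(\phi)$, and $q(\phi^{\dagger})$ has torsion $-\tau(\phi)^{\ast}$.

\section{Functions with four critical points.}

We keep the notation of the previous section.

\begin{theo}\label{vanish}
If $C(N)$ has a gap and $\Crit(N)\leq4$, then $\theta(N)=0$.
\end{theo}

\begin{proof}
Let $f$ have at most four critical points. We may create additional degenerate critical points, and we may separate the critical values by adding a small function that is constant near each critical point. So assume that there are exactly four, with $f(P_{0})<f(P_{1})<f(P_{2})<f(P_{3})$. Fix a riemannian metric and a number $c$ between $f(P_{1})$ and $f(P_{2})$. Put
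$$N^{-}=f^{-1}(-\infty,c],\qquad N^{+}=f^{-1}[c,\infty),\qquad V=f^{-1}(c),$$
and triangulate $N$ so that these are subcomplexes. They need not be connected.

Cohomology means sheaf cohomology. It agrees with simplicial cohomology on polyhedra and with \v{C}ech cohomology on compact sets. Because of the gap,
\begin{equation}\label{gap}
H^{j}(N;L)=0\quad\text{for }j=r-1,r,r+1\text{ and every $\Lambda$-module }L.
\end{equation}
The argument is divided into six parts.

\subsubsection*{Coverings of the two halves and of the middle level.}
By (B), applied to $f$ and $-f$, the $\pi$-covering lifts to a principal $G$-covering over each of $N^{-}$ and $N^{+}$. The two lifts need not agree on $V$. Their fibre product over the $\pi$-covering is a principal covering of $V$ with group
$$\Gamma=G\times_{\pi}G\approx\Z^{d+2},$$
the first coordinate corresponding to $N^{-}$. Let $y=(1,x^{m})$ and $z=(x^{m},1)$ in $\Gamma$, and put
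$$R=\Z[\Gamma],\qquad u=y-1,\qquad v=z-1,\qquad I=(u,v).$$
Then $R/I=\Lambda$. The two projections identify $R_{-}=R/(u)$ and $R_{+}=R/(v)$ with $S$. The element $x^{m}-1$ corresponds to $v$ in $R_{-}$ and to $u$ in $R_{+}$. Every $R$-module is a local system on $V$, and every $R_{\pm}$-module extends to a local system on $N^{\pm}$.

Let $N_{0}$ be a regular sublevel set containing only the critical point $P_{0}$. It is contractible. By (A), the chain complex of $(N^{-},N_{0})$ over $R_{-}$ is equivalent to one induced from a finite free $\Z$-complex. Adding $N_{0}$ contributes a single generator in degree zero. The same applies to $N^{+}$. Together with Poincar\'e duality this shows:

\

$(\ast)$ \emph{Each of $C(N^{\pm};R_{\pm})$ and $C(N^{\pm},V;R_{\pm})$ is homotopy equivalent to a based free complex in which $\delta^{j}$ is an integer matrix for $1\leq j\leq n-2$.}

\

In particular, in degrees $r-1$, $r$, $r+1$ the cohomology of these complexes with coefficients in a module $L$ is that of a fixed finite free $\Z$-complex with coefficients in the abelian group $L$.

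\subsubsection*{The flow lines of the two intermediate critical points.}
Let $E_{+}\subset N^{+}$ be the set of points whose ascending flow line converges to $P_{2}$. Let $E_{-}\subset N^{-}$ be the set of points whose descending flow line converges to $P_{1}$. Put $K_{\pm}=E_{\pm}\cap V$.

The complement of $E_{+}$ in $N^{+}$ consists of the points that flow up to the maximum $P_{3}$, so $E_{+}$ is compact. By Dini's theorem $f$ converges to $f(P_{2})$ uniformly along the flow on $E_{+}$. As $P_{2}$ is the only point of $E_{+}$ on that level, the flow contracts $E_{+}$ to $P_{2}$. Similarly, the flow contracts the open set $N-(N^{-}\cup E_{+})$ to $P_{3}$. This open set therefore has compactly supported cohomology only in degree $n$. For a $\Lambda$-module $L$ and $2\leq j\leq n-2$ we get
$$H^{j}(N^{-},K_{+};L)\approx H^{j}(N^{-}\cup E_{+},E_{+};L)\approx H^{j}(N^{-}\cup E_{+};L)\approx H^{j}(N;L).$$
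The first isomorphism is excision for compact pairs. The same holds with the signs exchanged. Using (\ref{gap}) and the coefficient exact sequences we obtain
\begin{equation}\label{pair}
H^{j}(N^{\mp},K_{\pm};L)=0\quad\text{for }j=r-1,r,r+1,
\end{equation}
for every $R_{\mp}$-module $L$ that is annihilated by a power of $x^{m}-1$.

A first consequence is that
\begin{equation}\label{inj}
H^{r}(N^{\pm};R_{\pm})\longrightarrow H^{r}(V;R_{\pm})\quad\text{is injective.}
\end{equation}
Indeed, by $(\ast)$ there is a finitely generated abelian group $A$ with $H^{r}(N^{-};R_{-})=A\otimes R_{-}$ and $H^{r}(N^{-};R_{-}/v^{a})=A\otimes R_{-}/v^{a}$ for all $a\geq1$. A class that vanishes on $V$ vanishes on $K_{+}$. By (\ref{pair}) it is then divisible by $(x^{m}-1)^{a}$ for every $a$, and so it is zero. The other sign is symmetric.

\subsubsection*{Extension of cohomology classes to all orders.}
Put $L_{a}=R/(u^{a},v^{a})$. We claim that, for every $a\geq1$,
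\begin{equation}\label{onto}
H^{r-1}(V;L_{a})\longrightarrow H^{r-1}(V;\Lambda)\quad\text{is onto.}
\end{equation}
For an $R$-module $L$ consider the restriction
$$\rho^{j}:H^{j}(V;L)\longrightarrow H^{j}(K_{-};L)\oplus H^{j}(K_{+};L).$$
Suppose first that $L$ is a $\Lambda$-module and that $j$ is $r-1$ or $r$. By (\ref{gap}) and the Mayer-Vietoris sequence,
$$H^{j}(V;L)=H^{j}(N^{+};L)\oplus H^{j}(N^{-};L).$$
By (\ref{pair}), the summand $H^{j}(N^{\pm};L)$ restricts isomorphically to $K_{\mp}$. It restricts trivially to $K_{\pm}$, because $K_{\pm}\subset E_{\pm}\subset N^{\pm}$. So $\rho^{r-1}$ and $\rho^{r}$ are isomorphisms.

By the four lemma, the property ``$\rho^{r-1}$ is onto and $\rho^{r}$ is injective'' is preserved by extensions of coefficient modules. It therefore holds for $L_{a}$. To prove (\ref{onto}) it is now enough to show that $H^{r-1}(K_{\pm};L_{a})\longrightarrow H^{r-1}(K_{\pm};\Lambda)$ is onto. We treat $K_{-}$, and factor the map of coefficients as
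$$L_{a}\longrightarrow R_{+}/u^{a}\longrightarrow\Lambda.$$

The $G$-covering of $N^{-}$ is trivial over the contractible set $E_{-}$. Hence, over $K_{-}$, the structure group $\Gamma$ reduces to $\langle y\rangle$, and the local system attached to $L$ depends only on $L$ as a $\Z[y^{\pm1}]$-module. Now $R_{+}$ is free over $\Z[y^{\pm1}]$, so $R/v^{a}\longrightarrow R_{+}$ splits over that ring. Reducing modulo $u^{a}$ gives a splitting of $L_{a}\longrightarrow R_{+}/u^{a}$. The first map is thus onto in the cohomology of $K_{-}$.

The second map splits over $\Z$. By $(\ast)$ it is onto on $H^{r-1}(N^{+};-)$, and by (\ref{pair}) it is then onto on $H^{r-1}(K_{-};-)$. This proves (\ref{onto}).

\subsubsection*{Truncation of the complex of $V$.}
Let $X=C(V;R)$, $B=B^{r}(X)$ and $W=X^{r}/B$. The module $W$ is the only term of $qX$ that might not be free. We show that $(u,v)$ and $(v,u)$ act on it as regular sequences.

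Let $b=\delta e$ lie in $B\cap IX^{r}$. Then $e$ is a cocycle modulo $I$. By (\ref{onto}), we can change $e$ by a coboundary and an element of $IX^{r-1}$ so that its coboundary lies in $I^{a}X^{r}$. Hence $b\in IB+(B\cap I^{a}X^{r})$. For large $a$ this module equals $IB$, by the Artin-Rees lemma. We conclude that
$$\Tor_{1}^{R}(W,\Lambda)=(B\cap IX^{r})/IB=0.$$

This group is the first Koszul homology of $(u,v)$ on $W$. If $u\omega=0$, the Koszul cycle $(\omega,0)$ is therefore a boundary, which means that $\omega=v\omega'$ with $u\omega'=0$. By Nakayama's lemma, the kernel of $u$ on $W$ is annihilated by an element of $1+vR$. The same then holds for the submodule $W_{0}$ of all elements killed by a power of $u$.

On the other hand, $W/uW$ is the cokernel of $\delta^{r-1}$ in $C(V;R_{-})$. It contains $H^{r}(V;R_{-})$, with quotient a submodule of a free module. By (\ref{inj}) there is an exact sequence
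$$0\longrightarrow H^{r}(N^{-};R_{-})\longrightarrow H^{r}(V;R_{-})\longrightarrow H^{r+1}(N^{-},V;R_{-}).$$
By $(\ast)$, it follows that $W/uW$ has a finite filtration whose quotients embed in modules $A\otimes R_{-}$, with $A$ a finitely generated abelian group. An element of $R_{-}$ that is non-zero modulo every prime number acts injectively on these modules. Thus $v$ and all elements of $1+vR$ act injectively on $W/uW$.

As $W_{0}/uW_{0}$ embeds in $W/uW$, it is zero. Since $u$ is nilpotent on $W_{0}$, we get $W_{0}=0$. So $u$ is injective on $W$ and $v$ is injective on $W/uW$. By symmetry the same holds with $u$ and $v$ exchanged.

It follows that $qC(V;R_{-})$ and $qC(V;R_{+})$ are both lifts of $qC(V)$, and that a basis of $qC(V;R)$ reduces to a basis of each of them. Hence:

\

$(\ast\ast)$ \emph{The lifts $qC(V;R_{-})$ and $qC(V;R_{+})$ give $qC(V)$ the same basis.}

\subsubsection*{Comparison of two polarizations.}
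We call a \emph{cut} an exact sequence of free $\Lambda$-complexes
$$\xi:\quad0\longrightarrow X'\longrightarrow X\longrightarrow X''\longrightarrow0$$
in which $X$ has a gap, together with free lifts $\widetilde X'$, $\widetilde X''$ of the outer terms. Each lift is required to be homotopy equivalent to a based free complex in which $\delta^{r-1}$ and $\delta^{r}$ are integer matrices.

For such a lift, $x^{m}-1$ is injective on the cokernels of $\delta^{r-1}$ and $\delta^{r}$. Indeed, its kernel there lies in $H^{r}$, respectively $H^{r+1}$, and these modules embed in cokernels of integer matrices. Consequently $q\widetilde X''$ is a lift of $qX''$ and $p\widetilde X'$ is a lift of $pX'$. We give $X$ the basis that makes $\xi$ simple, and we let $s(\xi)$ be the polarization that makes (\ref{trunc}) simple.

An \emph{equivalence} of cuts is a map of exact sequences whose outer components are reductions of homotopy equivalences between the lifts. By \ref{bases}, it preserves the basis of $X$ and the polarization $s(\xi)$. The dual $\xi^{\dagger}$ of a cut is a cut, and the dual of an equivalence is an equivalence.

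By $(\ast)$ we have two cuts
$$\xi_{\pm}:\quad0\longrightarrow C(N^{\mp},V)\longrightarrow C(N)\longrightarrow C(N^{\pm})\longrightarrow0,$$
and both give $C(N)$ its simplicial basis. We claim that
\begin{equation}\label{same}
s(\xi_{-})=s(\xi_{+}).
\end{equation}
From (\ref{trunc}) we get exact sequences
\begin{gather*}
0\longrightarrow pC(N^{+},V)\oplus pC(N^{-},V)\longrightarrow qC(N)\longrightarrow qC(V)\longrightarrow0,\\
0\longrightarrow pC(N^{\pm},V;R_{\pm})\longrightarrow qC(N^{\pm};R_{\pm})\longrightarrow qC(V;R_{\pm})\longrightarrow0.
\end{gather*}
The first uses (\ref{gap}) and the second uses (\ref{inj}). The second is a sequence of lifts, so its reduction is simple. By associativity, $s(\xi_{\pm})$ is the basis that makes the first sequence simple when $qC(V)$ has the basis given by its lift to $R_{\pm}$. Now (\ref{same}) follows from $(\ast\ast)$.

\subsubsection*{Duality.}
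The simplicial cap product $D$ takes a cochain that vanishes on $N^{+}$ to a chain in $N^{-}$. It is therefore a map of exact sequences $\xi_{+}\longrightarrow\xi_{-}^{\dagger}$. Its outer components are the duality maps of the manifolds $N^{-}$ and $N^{+}$, and these are defined and are homotopy equivalences over $R_{-}$ and $R_{+}$. So $D$ is an equivalence of cuts and carries $s(\xi_{+})$ to $s(\xi_{-}^{\dagger})$.

By (\ref{same}), $\theta(N)$ is therefore represented, up to sign, by the difference between $s(\xi_{-}^{\dagger})$ and $s(\xi_{-})^{\dagger}$. It remains to prove that \emph{for every cut $\xi$, the polarizations $s(\xi^{\dagger})$ and $s(\xi)^{\dagger}$ differ by an element of $\mathcal{T}$.}

As a graded module $X=X'\oplus X''$, and its differential is given by those of $X'$ and $X''$ and by a map of complexes $g:X''\longrightarrow X'$ of degree one. Passing to an equivalent cut, we may assume that the lifts are based and that their differentials $\delta^{r-1}$, $\delta^{r}$ are integer matrices. The Smith normal form of $\delta^{r-1}$ splits $X''$, and its lift, as a sum of based complexes $X''_{1}\oplus X''_{2}\oplus X''_{3}$ with the following properties:
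\begin{itemize}
\item $X''_{1}$ lies in degrees $\leq r-1$;
\item $X''_{2}$ lies in degrees $r-1$, $r$, and its differential is a square integer matrix with non-zero determinant;
\item $X''_{3}$ lies in degrees $\geq r$.
\end{itemize}
Using $\delta^{r}$ we split $X'=X'_{1}\oplus X'_{2}\oplus X'_{3}$ in the same way, with all degrees raised by one.

The map $g$ preserves cocycles, so $g(X''_{1})\subset X'_{1}$. It also preserves the property of having a non-zero integer multiple that is a coboundary, so $g(X''_{2})\subset X'_{1}\oplus X'_{2}$. We obtain based subcomplexes
$$F_{1}=X'_{1}\oplus X''_{1}\ \subset\ F_{2}=F_{1}\oplus X'_{2}\oplus X''_{2}\ \subset\ X.$$
Because of the gap, $g$ induces an isomorphism $H^{r}(X'')\longrightarrow H^{r+1}(X')$. The $\Z$-torsion submodules of these two groups are $H^{r}(X''_{2})$ and $H^{r+1}(X'_{2})$, and they have the form $A\otimes\Lambda$ with $A$ finite. Thus $F_{2}/F_{1}$ is acyclic and its torsion lies in $\mathcal{T}$. Its dual is a complex of the same kind, so its torsion also lies in $\mathcal{T}$.

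We have $F_{1}\subset tX$. The projection $X/F_{1}\longrightarrow qX$ restricts to the identity of $X'/X'_{1}=pX'$. On the quotients it induces $X''/X''_{1}\longrightarrow qX''$, which is the reduction of a quasi-isomorphism of lifts. So $s(\xi)$ is the basis of $X/F_{1}$, and hence $s(\xi)^{\dagger}$ is the basis of $F_{1}^{\dagger}$.

Apply the same description to $\xi^{\dagger}$, with the dual splittings. The role of $F_{1}$ is now played by the annihilator of $F_{2}$, so $s(\xi^{\dagger})$ is the basis of $F_{2}^{\dagger}$. The two polarizations differ by the torsion of $(F_{2}/F_{1})^{\dagger}$, which lies in $\mathcal{T}$.
\end{proof}

\begin{rem}
The sets $K_{\pm}$ need not be polyhedra, and we do not know their twisted cohomology to be finitely generated. For this reason only nilpotent thickenings of $\Lambda$ are used on $K_{\pm}$, and all finiteness arguments take place on $V$.
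\end{rem}

\section{Applications and Examples.}

In this section $n=2r\geq8$ and $\epsilon=(-1)^{r}$. We write $Y_{k}$ for the connected sum of a manifold $Y$ with $k$ copies of $S^{r}\times S^{r}$.

\subsection{Manifolds with four and five critical points.}
Let $T$ be a compact, connected $n$-manifold made of one $0$-handle and of handles of indexes $1$ and $2$, with fundamental group $\pi$ and orientation character $w$. Let $M$ be its double. Then $\pi_{1}(M)=\pi$. The handles of $M$ have indexes $0,1,2,n-2,n-1,n$, so $C(M)$ has a gap.

\begin{prop}\label{double}
We have $M=M^{-}\cup_{V}M^{+}$, where each of $M^{\pm}$ is the boundary connected sum of a $1$-handlebody and of copies of $S^{n-2}\times D^{2}$. Moreover, $\Crit(M_{k})=4$ for all $k\geq0$.
\end{prop}

\begin{proof}
Let $H$ be the union of the handles of indexes $0$ and $1$. Each $(n-2)$-handle of $M$ is attached along the belt sphere of a $2$-handle. Move the attaching sphere to a parallel copy. It then flows down to a meridian in $\partial H$ of the attaching circle of that $2$-handle. These meridians bound disjoint discs, and their normal framings are unique up to homotopy and orientation. Attaching the $(n-2)$-handles before the $2$-handles therefore produces a manifold $M^{-}$ of the stated form.

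Symmetrically, the belt spheres of the $2$-handles flow up to meridians of the belt circles of the $(n-2)$-handles. So the complement $M^{+}$ has the same form.

In each of $M^{\pm}$ all handles of positive index are attached disjointly to a single ball. This remains true after adding $k$ pairs of $r$-handles to $M^{-}$ to form $M_{k}$. We get a Morse function on $M_{k}$ with four critical values and connected levels, and $\Crit(M_{k})\leq4$ by (C).

Suppose that there were a function with at most three critical points. Remove a contractible superlevel set around its maximum; by duality this does not change $H^{1}$. By (B), the map $H^{1}(M_{k};\Z)\longrightarrow H^{1}(M_{k};\Z/m)$ would be onto. This is false for the group $\pi$.
\end{proof}

Let $(\Lambda^{2k},\lambda,\mu)$ be the standard hyperbolic $\epsilon$-quadratic form, with basis $e_{i},f_{i}$, $1\leq i\leq k$. The construction of $N$ in the next statement is that of Wall \cite[Theorem 6.5]{Wall}. We carry it out explicitly in order to count critical points.

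\begin{prop}\label{realize}
For every isometry $\alpha$ of this form there is a closed, smooth manifold $N$ and a homotopy equivalence $h:N\longrightarrow M$ such that $\tau(h)=\pm[\alpha]$, $N_{k}$ is diffeomorphic to $M_{k}$, and $\Crit(N)\leq5$.
\end{prop}

\begin{proof}
Write $M_{k}=M^{-}\cup X\cup M^{+}$ with $X=(V\times[0,1])_{k}$, and note that $\pi_{1}(X)\longrightarrow\pi$ is onto. We regard $M^{\pm}$ as a thin regular neighborhood of the union of a graph and of a family $\Sigma^{\pm}$ of disjoint $(n-2)$-spheres. Put $\Sigma=\Sigma^{-}\cup\Sigma^{+}$.

\subsubsection*{Construction of $N$.}
The factors of the summands $S^{r}\times S^{r}$ represent the $e_{i}$ and $f_{i}$. By tubing together parallel copies of them we represent each $\alpha(e_{i})$ by an immersed sphere in $X$ with trivial normal bundle. The forms $\lambda$ and $\mu$ vanish on these classes. Hence Whitney moves in $M_{k}$ turn the spheres into disjoint embedded ones $a_{i}$ \cite[Theorem 5.2]{Wall}. Let $N$ be the result of surgery on the $a_{i}$.

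In the same way, and without moving the $a_{i}$, we represent the $\alpha(f_{i})$ by disjoint embedded spheres with trivial normal bundles, each meeting the corresponding $a_{i}$ in one transverse point and missing the others. A neighborhood of each pair is a punctured $S^{r}\times S^{r}$. Thus $M_{k}\approx N_{k}$.

The collapse $M_{k}\longrightarrow M$ is null-homotopic on the $a_{i}$. It extends over the trace of the surgeries and restricts to a map $h:N\longrightarrow M$. The trace is obtained from $M_{k}$ by attaching $(r+1)$-cells along the $a_{i}$, and from $N$ by attaching the dual $r$-cells. So $h$ is an isomorphism on $\pi_{1}$, and its algebraic mapping cone is simple homotopy equivalent, up to a shift, to
$$0\longrightarrow\Lambda^{k}\longrightarrow\Lambda^{2k}\longrightarrow\Lambda^{k}\longrightarrow0.$$
Here the first map has columns $\alpha(e_{i})$ and the second has components $\lambda(-,\alpha(e_{i}))$. For $\alpha=id$ this sequence is exact and simple. In general it is the image of that one under $\alpha$. Hence $h$ is a homotopy equivalence with torsion $\pm[\alpha]$.

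\subsubsection*{A decomposition of $N$.}
We choose the Whitney discs used for the $a_{i}$ to be disjoint, to miss the graphs, and to meet $\Sigma$ transversely. A Whitney disc has a standard neighborhood $D^{2}\times\mathbf{R}^{r-1}\times\mathbf{R}^{r-1}$, and we may assume that $\Sigma$ meets it in the fibres over finitely many points of $D^{2}$. The move pushes a sheet (arc)$\times\mathbf{R}^{r-1}\times0$ across the disc. For each of these points, the new sheet meets $\Sigma$ in a sphere (point)$\times S^{r-2}$, and we may take the corresponding points of the arc to be distinct. So $\Sigma$ meets $\coprod a_{i}$ transversely in a trivial link $J$ of $(r-2)$-spheres.

Let $\Delta\subset\coprod D^{r+1}$ be standard disjoint discs bounded by $J$. Then $N$ contains the submanifold
$$\Sigma_{N}=(\Sigma-J\times\operatorname{Int}D^{r})\cup(\Delta\times S^{r-1}).$$
Its components are $(r-2)$-connected closed manifolds of dimension $2r-2\geq6$. By \cite{Smale} they have handle decompositions with indexes $0$, $r-1$, $n-2$ only. Taking neighborhoods of $\Sigma_{N}$ and of the graphs we obtain
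$$N=Q^{-}\cup X_{N}\cup Q^{+},$$
where each $Q^{\pm}$ has one $0$-handle and handles of indexes $1$, $r-1$, $n-2$.

Let $(Z,Z_{0})$ be the exterior of $(\Delta,J)$ in $\coprod(D^{r+1},S^{r})$. Each component of $Z$ is equivalent to a wedge of circles. The corresponding component of $Z_{0}$ is equivalent to the same wedge with some $(r-1)$-spheres added. So the pair $(Z,Z_{0})$ is $(r-1)$-connected.

The cobordism $X_{N}$ arises from $X$ by replacing $Z_{0}\times D^{r}$ with $Z\times S^{r-1}$. Let $X^{\circ}$ be the part common to $X$ and $X_{N}$. Let $V$ and $V_{N}$ be corresponding boundary components of $X$ and $X_{N}$, and let $V^{\circ}$ be their common part. For $j\leq r-2$ the inclusions
$$V^{\circ}\subset V,\qquad X^{\circ}\subset X,\qquad V\subset X,\qquad X^{\circ}\subset X_{N}$$
induce bijections on $\pi_{j}$; for the first two this is general position in codimension $r$. Hence so does $V^{\circ}\subset X_{N}$. Also, $V_{N}$ is obtained from $V^{\circ}$ by adding cells of dimension at least $r-1$. Therefore $\pi_{j}(V_{N})\longrightarrow\pi_{j}(X_{N})$ is bijective for $j\leq r-2$.

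We can thus trade each handle of $X_{N}$ of index $j\leq r-2$ for one of index $j+2$, as in the proof of the $s$-cobordism theorem \cite{Wall2}. Doing this from both ends leaves only the indexes $r-1$, $r$, $r+1$.

\subsubsection*{Five critical levels.}
We now have a handle decomposition of $N$ with the indexes in the order
$$0,\ 1,\ r-1,\ n-2;\qquad r-1,\ r,\ r+1;\qquad2,\ r+1,\ n-1,\ n.$$
By general position, a handle can be lowered to the level of a preceding handle of greater or equal index, or below it. This rearranges the handles on seven levels:
$$0\ \mid\ 1\ \mid\ r-1\ \mid\ n-2,\,r,\,2\ \mid\ r+1\ \mid\ n-1\ \mid\ n.$$
The $(r-1)$-handles are attached along $(r-2)$-spheres in the boundary of a $1$-handlebody. These spheres are null-homotopic, because $2\leq r-2<n-2$. Since $2(r-2)+2\leq n-1$, they can be isotoped into a small ball. So the $(r-1)$-handles can be put on the level of the $1$-handles. Dually, the $(r+1)$-handles can be put on the level of the $(n-1)$-handles. Five critical values remain and all levels are connected. By (C), $\Crit(N)\leq5$.
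\end{proof}

\subsection{Two isometries.}
We now need an isometry with $[\alpha]\neq0$ in $\overline{\Wh}(\pi,w)$.

\begin{lem}\label{eight}
Such an isometry exists, with $k=1$ and for both values of $\epsilon$, when $\pi=\Z/8$ and $w$ is non-trivial.
\end{lem}

\begin{proof}
Let $g$ generate $\pi$, so that $g^{\ast}=-g^{-1}$, and put
$$\eta=2+g-g^{3}-g^{4}-g^{5}+g^{7}.$$
Let $\zeta=e^{2\pi i/8}$. The ring $\Lambda$ is the fibre product of $\Z[\zeta]$ and $\Z[\Z/4]$ over $\F_{2}[\Z/4]$, and $\eta$ corresponds to $((1+\sqrt2)^{2},1)$. The units of $\Z[\Z/4]$ are trivial. Those of $\Z[\zeta]$ are generated by $\zeta$ and $1+\sqrt2=1+\zeta+\zeta^{-1}$, and the latter does not reduce to a group element. Hence $\Lambda^{\times}/\pm\pi$ is infinite cyclic, generated by $\eta$.

As $\eta^{\ast}=\eta^{-1}$, the determinant of $\sigma-\sigma^{\ast}$ is an even power of $\eta$. The determinant is trivial on $\mathcal{T}$, as one sees by tensoring with $\mathbf{Q}$. So it suffices to find an isometry of determinant $\eta$.

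Take $\lambda$ to be linear in the first variable, with $\lambda(e_{1},f_{1})=1$. For $\nu,c\in\Lambda$ put
$$a=\nu e_{1}+f_{1},\qquad\alpha(\omega)=\omega+c\,\lambda(\omega,a)\,a.$$
Then $\det\alpha=1+c(\nu+\epsilon\nu^{\ast})$ and
$$\mu(\alpha\omega)-\mu(\omega)=\lambda(\omega,a)\lambda(\omega,a)^{\ast}(c^{\ast}+cc^{\ast}\nu).$$
The map $\alpha$ preserves $\lambda$ and $\mu$ as soon as $c^{\ast}+cc^{\ast}\nu=b-\epsilon b^{\ast}$ for some $b\in\Lambda$. Direct multiplication shows that this holds, and that $\det\alpha=\eta$, for the following values:
$$\begin{array}{c|c|c|c}
\epsilon&\nu&c&b\\ \hline
+1&g&g^{6}-g-g^{2}-g^{3}&g^{2}-g^{3}\\
-1&1+g^{2}+g^{4}&g^{6}+g^{7}-g&2g^{2}+g^{5}
\end{array}$$
\end{proof}

For the orientable case we use the following results from \cite[Chapter XII]{Bass}. For a ring $A$ and $i=0,1$ there is a natural exact sequence
$$K_{i}(A[t])\oplus K_{i}(A[t^{-1}])\longrightarrow K_{i}(A[t^{\pm1}])\stackrel{\beta_{t}}{\longrightarrow}K_{i-1}(A)\longrightarrow0.$$
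For $P$ projective, $\beta_{t}$ takes multiplication by $t$ on $P[t^{\pm1}]$ to $[P]$. The Mayer-Vietoris sequence of a fibre product of surjections continues to $K_{-1}$, and its boundary maps commute with $\beta_{t}$ up to sign. Finally, $K_{-1}$ vanishes on finite rings and on $\Z[\Z/3]$.

\begin{lem}\label{six}
Such an isometry exists, for both values of $\epsilon$, when $\pi=\Z/6\times\Z^{2}$ and $w$ is trivial.
\end{lem}

\begin{proof}
Put $A=\Z[\Z/3]$ and $B=\Z[\Z/6]$, so that $\Lambda=B[s^{\pm1},t^{\pm1}]$. The ring $B$ is the fibre product of two copies of $A$ over $A/2=\F_{2}\times\F_{4}$. Projective $A$-modules have constant rank, so the image of $K_{0}(A)$ in $K_{0}(A/2)=\Z^{2}$ is the diagonal. By Mayer-Vietoris, $K_{-1}(B)$ is infinite cyclic, generated by $\partial[\F_{4}]$. Consider
$$\kappa=\beta_{s}\beta_{t}:K_{1}(\Lambda)\longrightarrow K_{-1}(B)=\Z.$$

This map vanishes on $\pm\pi$. The involution exchanges $t$ with $t^{-1}$ and $s$ with $s^{-1}$, so it preserves the kernels of $\beta_{t}$ and $\beta_{s}$, and $\beta_{t}(\sigma^{\ast})=-\beta_{t}(\sigma)^{\ast}$. It therefore induces an automorphism of $\Z$, and $\kappa(\sigma-\sigma^{\ast})$ is even.

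Filtering a finite abelian group by the images of multiplication by integers, we see that $\mathcal{T}$ is generated by the images of the transfers $K_{1}(\Lambda/\ell)\longrightarrow K_{1}(\Lambda)$, with $\ell$ prime. The transfers commute with $\beta_{t}$ and $\beta_{s}$, and $K_{-1}(B/\ell)=0$. So $\kappa(\mathcal{T})=0$, and $\kappa$ modulo $2$ is defined on $\overline{\Wh}(\pi,w)$.

We now construct an isometry with $\kappa[\alpha]=\pm1$. The involution on $\F_{4}$ is non-trivial, so $1$ is a trace and quadratic forms over $\F_{4}[s^{\pm1}]$ are the same as hermitian forms. The hyperbolic plane over $\F_{4}$ has an orthogonal basis. Let $\gamma$ be the isometry of the hyperbolic plane over $(A/2)[s^{\pm1}]$ which is $\operatorname{diag}(s,1)$ in this basis on the factor $\F_{4}$, and the identity on the factor $\F_{2}$.

Patch two hyperbolic planes over $A[s^{\pm1}]$ along $\gamma$, as in \cite[\S2]{Milnor2}. This gives a projective $B[s^{\pm1}]$-module $P$ with
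$$\beta_{s}[P]=\pm\partial\beta_{s}[\gamma]=\pm\partial[\F_{4}].$$
The module $P$ carries a non-singular $\epsilon$-quadratic form. To see this, represent the two hyperbolic forms by sesquilinear forms. Their reductions correspond under $\gamma$ up to a term $\chi-\epsilon\chi^{\ast}$. Lifting $\chi$ to $A[s^{\pm1}]$ makes them correspond exactly, and then they patch.

The sum of this form and its negative is the hyperbolic form on $P$. Hence $P$ is an orthogonal summand of a standard hyperbolic form over $B[s^{\pm1}]$. Extend scalars to $\Lambda$, and let $\alpha$ be multiplication by $t$ on $P[t^{\pm1}]$ and the identity on the orthogonal complement. This is an isometry because $tt^{\ast}=1$, and $\kappa[\alpha]=\beta_{s}[P]=\pm1$.
\end{proof}

\subsection{Failure of homotopy invariance.}

\begin{theo}\label{main}
For every even $n=2r\geq8$ there are homotopy equivalent, closed, connected, smooth $n$-manifolds $M$ and $N$ with
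$$\Crit(M)=4,\qquad\Crit(N)=5.$$
They become diffeomorphic after connected sum with finitely many copies of $S^{r}\times S^{r}$. They can be chosen to be stably parallelizable with fundamental group $\Z/6\times\Z^{2}$, or non-orientable with fundamental group $\Z/8$.
\end{theo}

\begin{proof}
Take $(\pi,w,\alpha)$ from \ref{six} or \ref{eight}, $M$ from \ref{double} and $N$ from \ref{realize}. As $\Crit(M)=4$, Theorem \ref{vanish} gives $\theta(M)=0$. The complex $C(N)$ has a gap because $N\simeq M$, and by (\ref{change}) we have $\theta(N)=\pm[\alpha]\neq0$. Theorem \ref{vanish} now gives $\Crit(N)\geq5$, and equality follows from \ref{realize}.

If $w$ is trivial we may take for $T$ a regular neighborhood of a $2$-complex in $\mathbf{R}^{n}$. Then $M$ is a hypersurface in $\mathbf{R}^{n+1}$, so $M$ and $M_{k}\approx N_{k}$ are stably parallelizable. The stable tangent bundle of $N_{k}$ is the pull-back of that of $N$ by the collapse $N_{k}\longrightarrow N$. This map has a stable section, because the $r$-spheres that it collapses are a stable retract of $N_{k}$. So $N$ is stably parallelizable.
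\end{proof}

The first part of the next statement answers a question of Rudyak \cite{KR}.

\begin{cor}
Let $n=2r\geq8$.

a. There is a map of degree one $M\longrightarrow N$ between closed, oriented $n$-manifolds with $\Crit(M)<\Crit(N)$.

b. There is a closed $n$-manifold $N$ with $\Crit(N\#(S^{r}\times S^{r}))<\Crit(N)$.
\end{cor}

\begin{proof}
For a., take a homotopy equivalence between the two orientable manifolds of the theorem. For b., take the example with group $\Z/8$. There $k=1$, so $\Crit(N_{1})=\Crit(M_{1})=4$ by \ref{double}.
\end{proof}

\begin{rem}
By (\ref{change}), the invariant $\theta$ is preserved by simple homotopy equivalences. Our method therefore does not decide whether $\Crit$ is an invariant of the simple homotopy type and, in particular, whether it is a homotopy invariant of simply connected manifolds. It also gives no information in odd dimensions, or in dimensions four and six.
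\end{rem}

\end{document}
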